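\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tsq}{T^{\mathrm{sq}}}
\newcommand{\Ttube}{T^{\mathrm{tube}}}
\newcommand{\Ttor}{T^{\mathrm{tor}}}

\begin{document}

\title[A short proof of fluctuation bounds in FPP]{A short proof of the fluctuation bounds for first-passage crossing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

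\begin{abstract}
In first-passage percolation with exponential weights, let $T_n$ be the least time needed to cross an $n$ by $n$ square or tube. Damron, Houdr\'e, and \"Ozdemir proved that, under a curvature assumption, $T_n$ fluctuates on a scale of at least $n^{1/8-\epsilon}$. We give a short proof of their theorem, with the scale improved to $n^{1/8}/\log n$. If all weights in a cylinder containing the geodesic are multiplied by the same factor less than one, then the geodesic does not move and $T_n$ is multiplied by that factor. This reduces the lower bound to one linear change of variables. Apart from the basic properties of the time constant, the only result quoted is the Gaussian concentration inequality. The same argument gives the same bound on the torus.
\end{abstract}

\maketitle

\section{Introduction}

We consider first-passage percolation (FPP) on three finite graphs: the square $B(n)=\Z^2\cap[0,n]^2$, the tube $\{0,\dots,n\}\times(\Z/n\Z)$, and the torus $(\Z/n\Z)^2$. On each of them, and on $\Z^2$, the nearest neighbor edges carry independent exponential weights $t_e$ of mean one. For a path or a finite set of edges $\Gamma$, write $T(\Gamma)=\sum_{e\in\Gamma}t_e$. A path may repeat an edge, which is then counted each time.

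A \emph{crossing} of the square or the tube is a path from column $0$ to column $n$ that meets these two columns only at its ends. Put
\[
\Tsq_n=\min\{T(\Gamma):\Gamma\text{ crosses the square}\},\qquad
\Ttube_n=\min\{T(\Gamma):\Gamma\text{ crosses the tube}\}.
\]
For the torus, extend the weights periodically to $\Z^2$, and let $\Ttor_n$ be the least weight of a path from some $x$ in column $0$ to $x+n\e_1$. A minimizing path is called a \emph{geodesic}. These are the variables studied by Damron, Houdr\'e, and \"Ozdemir \cite{DHO}, since every path between the two sides contains a crossing. (Their tube has equal weights on corresponding vertical edges of columns $0$ and $n$, but crossings do not use those edges.) We measure fluctuations as they do.

\begin{definition}
A sequence of random variables $(X_n)$ has fluctuations of at least order $f(n)$ if, for some $c>0$ and some real sequences $(a_n)$ and $(b_n)$, the inequalities
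\[
b_n-a_n\ge cf(n),\qquad \PP(X_n\le a_n)>c,\qquad \PP(X_n\ge b_n)>c
\]
hold for all large $n$.
\end{definition}

Let $T(x,y)$ be the infimum of $T(\Gamma)$ over paths from $x$ to $y$ in $\Z^2$, with i.i.d.~weights. For this quantity, the exponent $1/8$ under curvature goes back to Newman and Piza \cite{NP} for the variance, and to Chatterjee \cite{C} for fluctuations; see also \cite{BC}. These bounds use that the geodesic stays in a thin region which is known in advance. An optimal crossing is also thin, but it can be at any height. This is the difficulty that was overcome in \cite{DHO}.

To state the result, we recall the time constant (see \cite[Ch.~2]{ADH}). There is a norm $g$ on $\mathbf{R}^2$ such that for every $x\in\Z^2$,
\begin{equation}\label{eq:g}
g(x)=\lim_{k\to\infty}\frac{\EE T(0,kx)}{k}\le \EE T(0,x),
\end{equation}
and $g(x)$ is also the a.s.~limit of $T(0,kx)/k$. Write $\mu=g(\e_1)>0$.

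\begin{assumption}\label{curv}
\textnormal{(Curvature in the direction $\e_1$)} For some $c_0,\epsilon_0>0$,
\[
g(\e_1+\beta\e_2)\ge\mu+c_0\beta^2\quad\text{whenever }|\beta|<\epsilon_0.
\]
\end{assumption}

The following theorem contains \cite[Thm.~1.1]{DHO}.

\begin{theorem}\label{main}
If Assumption~\ref{curv} holds, then $\Tsq_n$ and $\Ttube_n$ have fluctuations of at least order $n^{1/8}/\log n$, and hence of at least order $n^{1/8-\epsilon}$ for every $\epsilon>0$.
\end{theorem}

\begin{remark}
Suppose that Assumption~\ref{curv} holds with $|\beta|^\kappa$ in place of $\beta^2$, where $\kappa\ge1$. The proof then goes through with $K=\lceil Cn^{1-1/(2\kappa)}\log n\rceil$ in \eqref{eq:scales}, for a large constant $C$, and gives the order $n^{1/(4\kappa)}/\log n$. This covers \cite[Rem.~1.1]{DHO}.
\end{remark}

We know of two earlier approaches. Both compare the crossing time with a minimum of many independent cylinder times, so both need information far out in the lower tail of a single cylinder time. In \cite{DHO} it comes from a Markovian growth representation, an entropic central limit theorem, and a comparison of Gaussian extremes. Dembin and Elboim \cite{DE} replace these by a small ball estimate in the tail, proved by averaging a Mermin--Wagner inequality over a family of perturbations. Under curvature they obtain $\mathrm{Var}\,\Tsq_n\ge cn^{1/4-\epsilon}$ for a wide class of weight distributions, a generality we do not attempt.

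Our strategy is to let the configuration choose the cylinder. Take the first cylinder that contains a geodesic, and multiply its weights by $1-\delta$. The weight of that geodesic is multiplied by $1-\delta$, and no weight of a path is multiplied by less. So the crossing time is multiplied by exactly $1-\delta$, and the new configuration chooses the same cylinder. The map is therefore injective, and its effect on probabilities can be read from its Jacobian. This treats the square and the tube at once, with no independent cylinders, tail quantiles, or correlation inequalities. Perturbing the weights to bound fluctuations is an established method \cite{C,BC,E,DE}, and rescaling in particular is used in \cite{C}. What we add is the choice of the region by a rule that the rescaling preserves.

Since independence between cylinders plays no role, the argument also applies to the torus. There, \cite[Cor.~1.1]{DHO} shows under Assumption~\ref{curv} that the central moments of order greater than $12$ diverge. Divergence of the variance \cite[Question~16]{ADH} is recorded in \cite{DHO} as open even under that assumption. Our proof yields this conditional statement.

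\begin{corollary}\label{cor}
If Assumption~\ref{curv} holds, then $\Ttor_n$ has fluctuations of at least order $n^{1/8}/\log n$. In particular, $\mathrm{Var}\,\Ttor_n\ge cn^{1/4}/(\log n)^2$ for some $c>0$ and all large $n$.
\end{corollary}

\subsection{Outline of the paper}

Sec.~\ref{sec:conf} shows that geodesics lie in thin cylinders. For this step \cite{DHO} quotes theorems of Talagrand \cite{T} and Alexander \cite{A97}; we prove the little that is needed in two short lemmas. Sec.~\ref{sec:scale} contains the change of variables and can be read on its own. The two are combined in Sec.~\ref{sec:proofs}. Throughout, $n$ is large, and $c,C$ are positive constants that do not depend on $n$ and may change from line to line.

\section{Concentration and confinement of geodesics}\label{sec:conf}

In this section the graph is either the square or the tube, and $T_n$ is its crossing time. Set
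\begin{equation}\label{eq:scales}
u=\sqrt n\,\log n,\qquad K=\lceil n^{3/4}\log n\rceil .
\end{equation}
The \emph{cylinder} $\mathsf C_j$ is the subgraph induced by the rows at distance at most $K$ from row $j$. Since $2K+1<n$, it is a copy of a rectangle of $\Z^2$, in the tube as well as in the square.

\begin{proposition}\label{conf}
Under Assumption~\ref{curv}, the following both hold with probability tending to one.
\begin{enumerate}
\item $|T_n-\mu n|\le u$.
\item Every crossing $\Gamma$ with $T(\Gamma)\le\mu n+u$ lies in $\mathsf C_j$, where $j$ is the row in which it starts.
\end{enumerate}
\end{proposition}

The proof needs a concentration bound and a bound on the mean. The first is of the type proved for general weights by Kesten \cite{K} and Talagrand \cite{T}. For exponential weights it follows from the classical Gaussian concentration inequality \cite[Thm.~5.6]{BLM}: if $Z$ is a standard Gaussian vector in $\mathbf{R}^d$ and $f$ is $L$-Lipschitz for the Euclidean norm, then
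\begin{equation}\label{eq:gauss}
\PP(|f(Z)-\EE f(Z)|>s)\le 2e^{-s^2/(2L^2)}\quad\text{for all }s>0.
\end{equation}
By a \emph{passage time} we mean any variable of the form $\min_{\Gamma\in\mathcal P}T(\Gamma)$, where $\mathcal P$ is a nonempty finite family of finite edge sets. Since loops can be erased, this includes $T_n$ and the time between two vertices of a finite connected graph.

\begin{lemma}\label{lem:conc}
There is an absolute constant $C_1$ with the following property. If $X_1,\dots,X_N$ are passage times with means at most $M$, where $N\le n^5$ and $M\ge\log n$, then
\[
\EE\max_i|X_i-\EE X_i|\le C_1\sqrt{M\log n}.
\]
\end{lemma}

\begin{proof}
Represent the weights as $t_e=(\xi_e^2+\eta_e^2)/2$ with independent standard normals $\xi_e,\eta_e$. For an edge set $\Gamma$, the quantity $\sqrt{2T(\Gamma)}$ is the Euclidean norm of $(\xi_e,\eta_e)_{e\in\Gamma}$. So $\sqrt{X_i}$ is a minimum of $2^{-1/2}$-Lipschitz functions, and is itself $2^{-1/2}$-Lipschitz. Let $W_i=\sqrt{X_i}-\EE\sqrt{X_i}$ and $W=\max_i|W_i|$. By \eqref{eq:gauss} and a union bound,
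\[
\EE W^2\le\int_0^\infty\min\{1,2Ne^{-s}\}\,\mathrm ds=1+\log(2N)\le 8\log n .
\]
Now $X_i-\EE X_i=2W_i\,\EE\sqrt{X_i}+W_i^2-\EE W_i^2$ and $\EE\sqrt{X_i}\le\sqrt M$. The expectation in the lemma is thus at most $2\sqrt{M\,\EE W^2}+2\,\EE W^2\le C_1\sqrt{M\log n}$.
\end{proof}

The second lemma uses the familiar fact that concentration gives approximate superadditivity, and so a rate of convergence; compare \cite{A93,K,HN}. This is particularly easy for crossings of squares.

\begin{lemma}\label{lem:mean}
For both the square and the tube, $\EE T_n\le\mu n+C\sqrt{n\log n}$.
\end{lemma}

\begin{proof}
Put $s_n=\EE\Tsq_n$; a straight crossing shows that $s_n\le n$. Let $Y_n$ be the smallest of the left-right and top-bottom crossing times of the lattice translates of $B(n)$ that meet $B(2n)$. There are $2(3n+1)^2$ such times, each of mean $s_n$, so Lem.~\ref{lem:conc} gives $\EE Y_n\ge s_n-C\sqrt{n\log n}$.

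Consider a path that starts in $B(2n)$ and whose ends are $n$ columns apart. Stop it as soon as its bounding box has a side of length $n$. The stopped path lies in one of our translates and touches two opposite sides of it, so its weight is at least $Y_n$. Hence $T(0,n\e_1)\ge Y_n$. Splitting a crossing of $B(2n)$ at a visit to column $n$, we also get $\Tsq_{2n}\ge 2Y_n$. Take expectations and use \eqref{eq:g}:
\[
\limsup_{n\to\infty}\frac{s_n}{n}\le\mu
\qquad\text{and}\qquad
\frac{s_n}{n}\le\frac{s_{2n}}{2n}+C\sqrt{\frac{\log n}{n}} .
\]
Iterating the second inequality proves the lemma for the square, as
\[
\frac{s_n}{n}\le\mu+C\sum_{i\ge0}\sqrt{\frac{\log(2^in)}{2^in}}\le\mu+C\sqrt{\frac{\log n}{n}}.
\]
The tube contains a copy of $B(n-1)$ in columns $0,\dots,n-1$. One more horizontal edge extends the geodesic of this copy to a crossing of the tube. The edges entering column $n$ have weights independent of the copy, so $\EE\Ttube_n\le s_{n-1}+1$.
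\end{proof}

We now compare the cost of a detour with the error $u$, following \cite{NP}. As in \cite{DHO}, we cut the path into pieces too small to wrap around the tube.

\begin{proof}[Proof of Prop.~\ref{conf}]
For $x$ in row $j$ and $y\in\mathsf C_j$, let $\tau(x,y)$ be the passage time from $x$ to $y$ inside $\mathsf C_j$. Write $y-x=(p,q)$ for the displacement in this rectangle, so that $|p|\le n$ and $|q|\le K$. Restricting paths can only increase a passage time, so by \eqref{eq:g} we have $g(y-x)\le\EE\tau(x,y)\le 2n$. There are at most $(n+1)^4$ pairs $x,y$. By Lems.~\ref{lem:conc} and~\ref{lem:mean} and Markov's inequality, with probability tending to one,
\begin{equation}\label{eq:good}
T_n\le\mu n+u\qquad\text{and}\qquad\tau(x,y)\ge g(y-x)-u\ \text{ for all these pairs}.
\end{equation}
Moreover, since $K/n<\epsilon_0$, the triangle inequality and Assumption~\ref{curv} give
\begin{equation}\label{eq:cost}
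g(p,q)\ge g(n,q)-\mu(n-p)\ge\mu p+c_0q^2/n .
\end{equation}

Suppose \eqref{eq:good} holds, and let $\Gamma$ be any crossing. Follow $\Gamma$, and cut it each time it reaches a row at distance $K$ from the row in which the current piece began. This produces $k\ge0$ pieces with $|q|=K$ and one last, possibly trivial, piece. Each piece lies in the cylinder around its starting row, and the horizontal displacements $p$ add up to $n$. Summing \eqref{eq:good} and \eqref{eq:cost} over the pieces, and using $c_0K^2/n\ge4u$, we find
\[
T(\Gamma)\ge\mu n+k\,c_0K^2/n-(k+1)u\ge\mu n+(3k-1)u .
\]
Thus $T_n\ge\mu n-u$, which completes (1). If $T(\Gamma)\le\mu n+u$, then $k=0$, which gives (2).
\end{proof}

\section{Rescaling the weights in a cylinder}\label{sec:scale}

This section uses no geometry. Take any finite graph with edge set $E$ and i.i.d.~exponential weights of mean one, realized on $(0,\infty)^E$. Let $\mathcal P$ be a nonempty family of paths and let $X=\min_{\Gamma\in\mathcal P}T(\Gamma)$. The minimum is attained because the weights are positive. Let $R_1,\dots,R_r\subset E$ be sets of at most $m$ edges each, which may overlap, and define
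\[
A=\{\text{some geodesic has all its edges in a single }R_j\},\qquad
\Delta=\max_j|T(R_j)-\#R_j| .
\]

\begin{proposition}\label{prop:scale}
For all $b>0$ and $\delta\in(0,1/2]$,
\[
\PP(X\le(1-\delta)b)\ \ge\ \PP(X\le b)-\PP(A^c)-\delta\,\EE\Delta-\delta^2m .
\]
\end{proposition}

\begin{proof}
Let $A_j$ be the event that $j$ is the least index for which $R_j$ contains a geodesic. These events partition $A$. Let $\phi_j$ be the linear map that multiplies the weights in $R_j$ by $1-\delta$ and leaves the others alone. For any configuration $t$ and any $\Gamma\in\mathcal P$,
\[
T(\Gamma)(\phi_jt)\ \ge\ (1-\delta)\,T(\Gamma)(t)\ \ge\ (1-\delta)X(t).
\]
Equality holds throughout exactly when $\Gamma$ lies in $R_j$ and is a geodesic for $t$. If $t\in A_j$, such a path exists. Then $X(\phi_jt)=(1-\delta)X(t)$, and the geodesics for $\phi_jt$ are precisely the geodesics for $t$ that lie in $R_j$. None of them lies in an $R_i$ with $i<j$, so $\phi_jt\in A_j$. Writing $D_j=A_j\cap\{X\le b\}$, we have shown that
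\begin{equation}\label{eq:image}
\phi_j(D_j)\subset A_j\cap\{X\le(1-\delta)b\}.
\end{equation}

The weights have joint density $\exp(-\sum_et_e)$, and $\phi_j$ has determinant $(1-\delta)^{\#R_j}$. Changing variables, and then using $1-\delta\ge e^{-\delta-\delta^2}$ and $e^s\ge1+s$, we obtain
\[
\PP(\phi_j(D_j))=\EE\left[(1-\delta)^{\#R_j}e^{\delta T(R_j)}\mathbf 1_{D_j}\right]
\ge\EE\left[(1-\delta\Delta-\delta^2m)\mathbf 1_{D_j}\right].
\]
By \eqref{eq:image}, the sets $\phi_j(D_j)$ are disjoint subsets of $\{X\le(1-\delta)b\}$. The sets $D_j$ partition $A\cap\{X\le b\}$. Summing over $j$ proves the proposition.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Thm.~\ref{main}}\label{sec:mainproof}

Apply Prop.~\ref{prop:scale} to $X=T_n$, with $R_j$ the edge set of $\mathsf C_j$ and $m=2(n+1)(2K+1)$. There are at most $n+1$ cylinders. Each $T(R_j)$ is a passage time (for a family with one member) of mean $\#R_j\le m$. So $\EE\Delta\le C_1\sqrt{m\log n}$ by Lem.~\ref{lem:conc}. Let $b_n$ be a median of $T_n$, and put
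\[
\delta=\frac{1}{8C_1\sqrt{m\log n}},\qquad a_n=(1-\delta)b_n .
\]
Prop.~\ref{conf} shows that $\PP(A^c)\to0$ and that $b_n\ge\mu n/2$ for large $n$. Also $\delta\,\EE\Delta\le1/8$ and $\delta^2m\to0$. Therefore, for large $n$,
\[
\PP(T_n\ge b_n)\ge\frac12,\qquad \PP(T_n\le a_n)\ge\frac12-\frac18-o(1)>\frac14,
\]
while
\[
b_n-a_n=\delta b_n\ge\frac{cn}{\sqrt{nK\log n}}\ge\frac{c\,n^{1/8}}{\log n}.
\]
This proves the theorem for both the square and the tube. \qed

\subsection{Proof of Cor.~\ref{cor}}

It is enough to show that, with probability tending to one,
\begin{equation}\label{eq:torus}
\Ttor_n\ge\mu n-u\text{, and a geodesic stays within distance $2K$ of some row.}
\end{equation}
Indeed, the argument of Sec.~\ref{sec:mainproof} then applies on the torus, with $2K$ in place of $K$ and with $\mathcal P$ the family of projections of the paths that define $\Ttor_n$. To prove \eqref{eq:torus}, we work with the periodic weights on $\Z^2$ and use three events whose probabilities tend to one.

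The first event is $\Ttor_n\le\mu n+u$. To see that it is likely, we use a reflection, as in \cite{A93}. Let $h=\lfloor n/2\rfloor$. For $x$ on the left side and $y$ on the right side of $B(h)$, let $\sigma(x,y)$ be the passage time between them inside $B(h)$. The weights in $B(h)$ are i.i.d., so Lems.~\ref{lem:conc} and~\ref{lem:mean} give
\[
\min_{x,y}\EE\sigma(x,y)\le\EE\min_{x,y}\sigma(x,y)+C\sqrt{n\log n}\le\mu h+C\sqrt{n\log n}.
\]
Fix a pair attaining the minimum on the left. By symmetry, the passage time $\sigma'$ from $y$ to $x+2h\e_1$ inside $B(h)+h\e_1$ has the same law as $\sigma(x,y)$. Now $\Ttor_n$ is at most $\sigma(x,y)+\sigma'$, plus the weight of one fixed edge if $n$ is odd. The claim follows from Lem.~\ref{lem:conc} and Markov's inequality.

The second event is that every self-avoiding path of $K$ edges has weight greater than $2u$. Up to periodicity there are at most $n^24^K$ such paths, and each has independent weights since $K<n$. So this event fails with probability at most
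\[
n^24^K\frac{(2u)^K}{K!}\le n^2\left(\frac{8eu}{K}\right)^K\longrightarrow0 .
\]

The third event is that of Prop.~\ref{conf}, for the tube formed by columns $0,\dots,n$ modulo $n\e_2$. The proposition applies because the edges that crossings can use have i.i.d.~weights.

Suppose all three events occur, and let $\Gamma$ be a geodesic for $\Ttor_n$; it is self-avoiding in $\Z^2$. Let $\Gamma'$ be the segment that ends at the first visit of $\Gamma$ to column $n$ and begins at the last earlier visit to column $0$. It projects to a crossing of the tube with the same weight, so
\[
\mu n-u\le T(\Gamma')\le T(\Gamma)\le\mu n+u .
\]
By Prop.~\ref{conf}, $\Gamma'$ stays within distance $K$ of its starting row. The parts of $\Gamma$ before and after $\Gamma'$ have total weight at most $2u$, so each has fewer than $K$ edges. This proves \eqref{eq:torus}. \qed

\end{document}
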